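\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\def\F{\mathfrak{F}}
\def\Ra{\mathfrak{R}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\mean#1{\left\langle #1\right\rangle_r}
\title{A short proof of asymptotic equality in the modified
Second Main Theorem of Cartan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Eremenko found a form of Cartan's Second Main Theorem which is an
asymptotic equality when the coordinates of the curve satisfy linear
differential equations with polynomial coefficients. A short proof of this
result is given, without indicators or exceptional discs.
The proof also applies to rational coefficients, and it improves the
error term from $o(T(r,f))$ to $O(\log r)$.
\end{abstract}

\section{Introduction}

Let $f:\C\to\P^n$, $n\geq1$, be a holomorphic curve. The same letter will
denote a vector $(f_0,\ldots,f_n)$ of entire functions representing it; the
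representation is {\em reduced} if this vector never vanishes. All our curves
are {\em linearly non-degenerate}: the $f_j$ are linearly independent, so that
$$W_f=\det(f,f',\ldots,f^{(n)})\not\equiv0.$$
We write $\|\cdot\|$ for the Euclidean norm, and $\mean{u}$ for the mean value
of $u$ on the circle $|z|=r$. In terms of a reduced representation, the
characteristic of $f$ and the counting function of the zeros of $W_f$ are
given by Jensen's formula:
\begin{equation}\label{jensen}
T(r,f)=\mean{\log\|f\|}+O(1),\qquad N_1(r,f)=\mean{\log|W_f|}+O(1).
\end{equation}
To a hyperplane $a$ with equation $\alpha_0w_0+\ldots+\alpha_nw_n=0$,
$\|\alpha\|=1$, we associate
$$g_a=\alpha_0f_0+\ldots+\alpha_nf_n,\qquad
m(r,a,f)=\mean{\log(\|f\|/|g_a|)}.$$
A system of hyperplanes is {\em admissible} if they are in general position.
For a finite admissible system $A$, Cartan \cite{C} proved that
\begin{equation}\label{smt}
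\sum_{a\in A}m(r,a,f)+N_1(r,f)\leq(n+1)T(r,f)+S(r,f).
\end{equation}
Here and below, $S(r,f)$ is $o(T(r,f))$ outside a set of $r$ of finite length,
and for curves of finite order it is $O(\log r)$ with no exceptional set.
This term comes from the Lemma on the logarithmic derivative
\cite[Ch. 2, 3]{H}, in which $m(r,h)=\mean{\log^+|h|}$:
\vspace{.1in}

{\em If $h$ is a non-constant meromorphic function in $\C$ and $j\geq1$, then
$m(r,h^{(j)}/h)=o(T(r,h))$ outside a set of finite length. If $h$ has finite
order, then $m(r,h^{(j)}/h)=O(\log r)$ for all large $r$.}
\vspace{.1in}

One can ask when (\ref{smt}) is an asymptotic equality. For $n=1$, the older
results are collected in \cite[Ch. IV]{Wi}, and Yamanoi \cite{Y} obtained an
equality for all transcendental meromorphic functions by letting the targets
depend on $r$. For $n>1$, equality holds for exponential curves \cite{A}.
Eremenko \cite{E} showed that it fails, for every admissible $A$, when the
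coordinates form a fundamental system of $w'''-zw'-w=0$. He then proved a
version of (\ref{smt}) without admissibility, and showed that this version is
an asymptotic equality for curves defined by solutions of linear differential
equations. These results are Theorems 1 and 2 below, the second in a
strengthened form.

The difficult part is to estimate the Wronskian from below. The first argument
in \cite{E} did not account for complex exponents in the asymptotics of
solutions. The corrected proof \cite{E2}, the only one known to us, combines
asymptotic integration with Petrenko's theorem on completely regular growth and
the Levin--Pfluger theory. In each sector it orders a special basis by
indicators. The indicator of the Wronskian is then found by induction,
integrating an identity for quotients of Wronskians along paths that avoid
exceptional discs.

From that proof we keep asymptotic integration and the idea of choosing the
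hyperplanes sector by sector. But we do not find the asymptotics of $W_f$,
or of $T(r,f)$. In a sector, $f$ is a combination of constant vectors
multiplied by exponentials. We solve for these terms, expressing each of them
through $f,f',\ldots,f^{(n)}$ with coefficients that are small in the mean.
Taking a determinant gives the required lower bound for $|W_f|$.
Besides the basic facts of Nevanlinna theory, the classical theorem on
asymptotic integration is the only result that we quote.

\section{Example}

The method can be seen on the curve $f=(1,e^z+e^{-z})$. If $a$ is the point
$w_0=0$, then by (\ref{jensen})
$$2T(r,f)-m(r,a,f)-N_1(r,f)=\mean{\log(\|f\|/|W|)}+O(1),$$
where $W=W_f=e^z-e^{-z}$. The two terms of $W$ cancel at infinitely many
points. There is no need to locate these points, because one more
differentiation recovers each term: $2e^{\pm z}=W'\pm W$. Hence
$$\frac{\|f\|}{|W|}\leq\frac{3\max|e^{\pm z}|}{|W|}
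\leq\frac32\left(1+\left|\frac{W'}{W}\right|\right),$$
and the Lemma on the logarithmic derivative reverses (\ref{smt}), with error
$O(\log r)$.

\section{Modified Second Main Theorem}

We regard hyperplanes as linear subspaces of $\C^{n+1}$. Let $A$ be a finite
system of hyperplanes which is {\em complete}, that is, has intersection
$\{0\}$. A {\em flat} is an intersection of members of $A$; there are flats of
each codimension $k=1,\ldots,n+1$. Let $\delta(w,X)$ be the Euclidean distance
from a vector $w$ to a subspace $X$, and let $\delta_k(w)$ be its minimum over
the flats $X$ of codimension $k$. In particular, $\delta_{n+1}(w)=\|w\|$.
The chordal distance in $\P^n$ from $w$ to $X$ equals $\delta(w,X)/\|w\|$, so
the {\em $k$-proximity functions} of \cite{E} are
$$m_k(r,f)=\mean{\log\frac{\|f\|}{\delta_k(f)}},\qquad 1\leq k\leq n.$$
They are finite, since $\min_{a\in A}|g_a|\leq\delta_k(f)\leq\|f\|$.
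\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em For every linearly non-degenerate curve $f$ and every
finite complete system $A$,
$$\sum_{k=1}^nm_k(r,f)+N_1(r,f)\leq(n+1)T(r,f)+S(r,f).$$}

Put
$$D(w)=\prod_{k=1}^{n+1}\delta_k(w),\qquad \Phi=\frac{|W_f|}{D(f)}.$$
Then (\ref{jensen}) gives
\begin{equation}\label{id}
\sum_{k=1}^nm_k(r,f)+N_1(r,f)-(n+1)T(r,f)=\mean{\log\Phi}+O(1).
\end{equation}
Since $W_{hf}=h^{n+1}W_f$ and $D(hf)=|h|^{n+1}D(f)$, the function $\Phi$ can be
computed from any representation of the curve, reduced or not.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em For every $w\in\C^{n+1}$ there is an admissible system
$B\subset A$ of $n+1$ hyperplanes such that
$\prod_{a\in B}\delta(w,a)\leq D(w)$.}
\vspace{.1in}

{\em Proof.} Suppose that $a_1,\ldots,a_{k-1}$ have been chosen, and that their
intersection $Y$ has codimension $k-1$ (for $k=1$, take $Y=\C^{n+1}$). Let $X$
be a flat of codimension $k$ nearest to $w$. As $Y\not\subset X$, some
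$a_k\in A$ contains $X$ but not $Y$. Then $Y\cap a_k$ has codimension $k$, and
$\delta(w,a_k)\leq\delta(w,X)=\delta_k(w)$. After $n+1$ steps we have $B$.
\vspace{.1in}

{\em Proof of Theorem 1.} What remains is Cartan's argument, as in \cite{E};
compare the general form of (\ref{smt}) due to Vojta \cite{V} and Ru \cite{R}.
The functions $h_a=g_a/f_0\not\equiv0$ satisfy $T(r,h_a)\leq T(r,f)+O(1)$.
By Lemma~1,
$$\Phi\leq\max_B\frac{|W_f|}{\prod_{a\in B}|g_a|}
=\max_B\,C_B\left|\det\left(h_a^{(j)}/h_a\right)_{a\in B,\;0\leq j\leq n}
\right|,$$
where $B$ runs over the admissible systems of $n+1$ hyperplanes in $A$, and the
$C_B$ are constants. Therefore
$$\mean{\log\Phi}\leq\sum_{a\in A}\sum_{j=1}^n m(r,h_a^{(j)}/h_a)+O(1)
=S(r,f),$$
and the theorem follows from (\ref{id}).

\section{Curves defined by linear differential equations}

Consider equations
\begin{equation}\label{ode}
y^{(N)}+P_{N-1}y^{(N-1)}+\ldots+P_0y=0
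\end{equation}
with rational coefficients $P_j$. The class $\F$ treated in \cite{E} consists of
the solutions of those equations in which all $P_j$ are polynomials.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $f$ be a linearly non-degenerate curve with a
representation $(f_0,\ldots,f_n)$, not necessarily reduced, in which each $f_j$
is an entire solution of some equation (\ref{ode}). Then for some finite
complete system $A$,
\begin{equation}\label{eq}
\sum_{k=1}^nm_k(r,f)+N_1(r,f)=(n+1)T(r,f)+O(\log r)
\end{equation}
as $r\to\infty$, with no exceptional set. In particular, if $f$ is
transcendental, the left side equals $(n+1+o(1))T(r,f)$.}
\vspace{.1in}

We recall the Hukuhara--Turrittin theorem on asymptotic integration; see
\cite[\S19]{W} or \cite[Ch. 3, 7]{PS}. A {\em sector} will mean a set
$\{z:|z|>R,\ |\arg z-\theta|<\epsilon\}$.
\vspace{.1in}

{\em Let $P$ be a square matrix of rational functions. For every $\theta$ there
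is a sector in which the system $Y'=PY$ has a fundamental matrix
$H(z)z^Ge^{Q(z)}$. Here $G$ is a constant matrix, $Q$ is a diagonal matrix of
polynomials in $z^{1/p}$ for some integer $p\geq1$, and $H$ has, uniformly in
the sector, an asymptotic expansion which is an invertible matrix over the
field of formal Laurent series in $z^{-1/p}$.}
\vspace{.1in}

In particular $\det H\sim cz^s$ with $c\neq0$, so both $M=Hz^G$ and $M^{-1}$
grow at most like a power of $|z|$. Apply this to the system for
$(y,y',\ldots,y^{(N-1)})$ equivalent to (\ref{ode}). By compactness of the
circle, a neighborhood of infinity is covered by finitely many sectors, in each
of which (\ref{ode}) has a basis of solutions $y_1,\ldots,y_N$ with
\begin{equation}\label{as}
y_i^{(k)}=M_{ki}e^{q_i},\qquad |M_{ki}|\leq|z|^K,\qquad
|(M^{-1})_{ik}|\leq|z|^K
\end{equation}
for $0\leq k<N$, $1\leq i\leq N$. Here $K$ is a constant, and the $q_i$ are
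polynomials in $z^{1/p}$. Nothing else about $M$ will be used, so the
eigenvalues of $G$, real or complex, play no role.

We need two lemmas. The first is linear algebra.
\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em Let the vectors $c_1,\ldots,c_N$ span $\C^{n+1}$, and let
$A$ be a finite system containing every hyperplane spanned by some of them.
Then $A$ is complete, and there is a constant $C$, depending only on the $c_i$,
such that
$$D(t_1v_1+\ldots+t_Nv_N)\leq
Ct^{n+1}\max_{i_0,\ldots,i_n}|\det(v_{i_0},\ldots,v_{i_n})|$$
whenever $v_i=\lambda_ic_i$ with $\lambda_i\in\C\setminus\{0\}$, and
$|t_i|\leq t$.}
\vspace{.1in}

{\em Proof.} Every proper subspace spanned by some of the $c_i$, including
$\{0\}$, is a flat: it is an intersection of coordinate hyperplanes for a
suitable basis chosen among the $c_i$. In particular, $A$ is complete.

Put $X_0=\{0\}$. For $j=0,\ldots,n$, let $v_{i_j}$ be a longest of the vectors
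$v_i$ lying outside $X_j$, and put $X_{j+1}=X_j+\C v_{i_j}$. For these $j$, the
subspace $X_j$ is a flat of codimension $n+1-j$. The terms of $w=\sum t_iv_i$
which lie in $X_j$ do not affect the distance to $X_j$, so
$$\delta_{n+1-j}(w)\leq\delta(w,X_j)\leq Nt\|v_{i_j}\|.$$
Thus $D(w)\leq(Nt)^{n+1}\prod_j\|v_{i_j}\|$. It remains to observe that
$$\frac{\prod_j\|v_{i_j}\|}{|\det(v_{i_0},\ldots,v_{i_n})|}
=\frac{\prod_j\|c_{i_j}\|}{|\det(c_{i_0},\ldots,c_{i_n})|}$$
has only finitely many possible values.
\vspace{.1in}

The second lemma is a known consequence of reduction of order, going back to
Frei \cite{F}; compare \cite[Lemma 4.5]{HPYZ}. We include the proof. Let $\Ra$
be the ring of meromorphic functions $b$ in $\C$ of finite order with
$m(r,b)=O(\log r)$.
\vspace{.1in}

\noindent
{\bf Lemma 3.} {\em If $f=(f_0,\ldots,f_n)$ is a vector of linearly independent
entire functions of finite order, then for every $k\geq0$
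\begin{equation}\label{frei}
f^{(k)}=\sum_{j=0}^nb_{kj}f^{(j)},\qquad b_{kj}\in\Ra.
\end{equation}}

{\em Proof.} By the Lemma on the logarithmic derivative, $h'/h\in\Ra$ for every
meromorphic $h\not\equiv0$ of finite order. Writing $b'=b\cdot(b'/b)$, we see
that $\Ra$ is closed under differentiation. Define differential operators by
$$L_0=1,\qquad L_{j+1}=\left(\frac{d}{dz}-\frac{h_j'}{h_j}\right)L_j,
\quad\mbox{where}\quad h_j=L_jf_j,\quad 0\leq j\leq n.$$
By induction, $L_j$ is monic of order $j$, has coefficients in $\Ra$, and
annihilates $f_0,\ldots,f_{j-1}$. Indeed, if this holds for $j$, then $h_j$ has
finite order, and $h_j\not\equiv0$ because an equation of order $j$ cannot have
$j+1$ independent solutions; so it holds for $j+1$.
Now $L_{n+1}f=0$ shows that the module $\Ra f+\ldots+\Ra f^{(n)}$ contains
$f^{(n+1)}$. Hence this module is closed under differentiation, which proves
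the lemma.
\vspace{.1in}

{\em Proof of Theorem 2.} The functions $f_j$ and all their derivatives span a
finite-dimensional space over $\C(z)$. So the vectors $f,f',f'',\ldots$ are
linearly dependent over $\C(z)$, that is, all $f_j$ satisfy one equation
(\ref{ode}).

Take finitely many sectors for this equation as in (\ref{as}). In each of them
$f=\sum y_ic_i$ with constant vectors $c_i$, and these span $\C^{n+1}$ because
$f$ is non-degenerate. For each sector take all hyperplanes spanned by some of
its vectors $c_i$, and let $A$ be the union of these finite systems. It is
complete by Lemma 2.

Fix a sector and put $v_i=e^{q_i}c_i$. By (\ref{as}),
\begin{equation}\label{inv}
f^{(k)}=\sum_{i=1}^NM_{ki}v_i\quad(0\leq k<N),\qquad\mbox{so}\qquad
v_i=\sum_{k=0}^{N-1}(M^{-1})_{ik}f^{(k)}.
\end{equation}
The first formula with $k=0$, used in all sectors, shows that the $f_j$, and
hence the curve, have finite order. By Lemma 2 it also gives
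\begin{equation}\label{one}
D(f)\leq C|z|^{K(n+1)}\max|\det(v_{i_0},\ldots,v_{i_n})|.
\end{equation}
Now substitute (\ref{frei}) into the second formula of (\ref{inv}). This writes
each $v_i$ as a combination of $f,\ldots,f^{(n)}$ with coefficients of modulus
at most $|z|^K\beta$, where
$$\beta=1+\sum_{k=0}^{N-1}\sum_{j=0}^n|b_{kj}|,\qquad
\mean{\log\beta}=O(\log r).$$
Taking determinants, we obtain
\begin{equation}\label{two}
|\det(v_{i_0},\ldots,v_{i_n})|\leq(n+1)!\,(|z|^K\beta)^{n+1}|W_f|.
\end{equation}
As there are finitely many sectors, (\ref{one}) and (\ref{two}) give a constant
$C_1$ such that
$$D(f)\leq C_1(|z|^{2K}\beta)^{n+1}|W_f|$$
for all large $z$ other than the poles of the $b_{kj}$. Consequently
$\mean{\log\Phi}\geq-O(\log r)$. By (\ref{id}), this is the lower estimate in
(\ref{eq}). The upper estimate is Theorem 1 for a curve of finite order.
Finally, $\log r=o(T(r,f))$ when $f$ is transcendental. The theorem is proved.
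\vspace{.1in}

\noindent
{\bf Remark.} The error in (\ref{eq}) cannot be replaced by $o(\log r)$.
Let $f=(1,e^{z^2})$. Then $N_1(r,f)=\log r$, and $m(r,a,f)=T(r,f)+O(1)$ for the
two omitted points $a$. Since $n=1$, we have
$m_1(r,f)=\sum_{a\in A}m(r,a,f)+O(1)$. If $A$ contains both omitted points, the
left side of (\ref{id}) is at least $\log r+O(1)$. If one of them is missing, it
is at most $-T(r,f)+O(\log r)$, by Theorem 1 applied to $A$ with that point
added.

\begin{thebibliography}{99}
\bibitem{A} L. Ahlfors, The theory of meromorphic curves, Acta Soc. Sci.
Fennicae, Nova Ser. A, 3 (1941), no. 4.
\bibitem{C} H. Cartan, Sur les z\'eros des combinaisons lin\'eaires de $p$
fonctions holomorphes donn\'ees, Mathematica (Cluj), 7 (1933), 5--31.
\bibitem{E} A. Eremenko, On the Second Main Theorem of Cartan, Ann. Acad. Sci.
Fenn. Math., 39 (2014), 859--871; corrected version, arXiv:1409.4850.
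\bibitem{E2} A. Eremenko, Correction to the paper ``On the second main theorem
of Cartan'', Ann. Acad. Sci. Fenn. Math., 40 (2015), 503--506.
\bibitem{F} M. Frei, \"Uber die L\"osungen linearer Differentialgleichungen mit
ganzen Funktionen als Koeffizienten, Comment. Math. Helv., 35 (1961), 201--222.
\bibitem{H} W. K. Hayman, Meromorphic functions, Clarendon Press, Oxford, 1964.
\bibitem{HPYZ} J. Heittokangas, S. Pulkkinen, H. Yu and A. Zemirni, Standard
solutions of complex differential equations, arXiv:2311.05254.
\bibitem{PS} M. van der Put and M. Singer, Galois theory of linear differential
equations, Springer, Berlin, 2003.
\bibitem{R} M. Ru, On a general form of the second main theorem, Trans. Amer.
Math. Soc., 349 (1997), 5093--5105.
\bibitem{V} P. Vojta, On Cartan's theorem and Cartan's conjecture, Amer. J.
Math., 119 (1997), 1--17.
\bibitem{W} W. Wasow, Asymptotic expansions for ordinary differential
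equations, Interscience, New York, 1965.
\bibitem{Wi} H. Wittich, Neuere Untersuchungen \"uber eindeutige analytische
Funktionen, Springer, Berlin, 1955.
\bibitem{Y} K. Yamanoi, Zeros of higher derivatives of meromorphic functions in
the complex plane, Proc. London Math. Soc., 106 (2013), 703--780.
\end{thebibliography}
\end{document}
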